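# Spectral gap and cutoff profile in current reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stirring process on $[-N,N]$ with current reservoirs of arbitrary range and intensity. We show that its spectral gap is asymptotic to $\lambda N^{-2}$, with an explicit $\lambda$, and that the stationary measure is reached abruptly at time $N^2\log N/(2\lambda)$. We determine the limit of the total variation distance throughout the cutoff window, which has width $N^2$.

## 1. Introduction

The subject of this paper is a stirring process on $[-N,N]$ in which particles are injected near $N$ and removed near $-N$, at rate $j/2N$, within windows of $K$ sites. It was introduced by De Masi, Presutti, Tsagkarogiannis and Vares [5, 6, 7] as a model for Fick's law in which the reservoirs act on the current. The process is not reversible and its stationary measure $\mu_N^{\rm st}$ is not explicit. For $K\ge2$ the equations for the correlation functions do not close.

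The same authors proved in [9], using [8] and taking $K=2$, that
$$\|\mu_NS_t-\mu_N^{\rm st}\|\le cNe^{-bN^{-2}t}\tag{1.1}$$
for some $b,c>0$, where $\mu_NS_t$ is the law at time $t$. We know of no later improvement of (1.1). Here we find the best rate and the best prefactor, which is $\sqrt N$, and we compute the limit of the left side when it is of order one.

Much is known for conservative dynamics and for reservoirs that resample single sites. Gaussian cutoff profiles were obtained on the circle by Lacoin [16], on tori by Chen [4], and for reservoirs of equal densities by Gonçalves, Jara, Marinho and Menezes [12]; see also the preprint [3]. General cutoff theorems in the reversible case are in [14, 18]. For unequal densities, Tran [20] proved cutoff with a diffusive window, as conjectured in [11], and [19] gives bounds on general graphs. These results do not cover current reservoirs. For the latter, Birmpa, Gonçalves and Tsagkarogiannis [1] derived the density fluctuations from product initial states and left the stationary state open. Proposition 7.2 below gives the stationary fluctuations at a fixed time.

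As in [9], we follow a discrepancy between two coupled evolutions. Waiting for all discrepancies to die takes twice the mixing time, so more is needed. The main new estimate says that one discrepancy changes the law at a later macroscopic time by only $O(N^{-1/2})$ in total variation. To prove it we push the discrepancy towards a reservoir, using jumps that one of the two evolutions cannot see. Removing a perturbation by a change of the noise is an idea from the theory of diffusions [2, 13]. Reading the distance to stationarity from the slowest density mode follows [21, 16, 12].

## 2. Main result

Fix $K\ge1$ and $j>0$. Let $\Lambda=[-N,N]\cap\mathbb Z$, let $I_+$ and $I_-$ be its last and first $K$ sites, and let $I=I_+\cup I_-$. The generator on $\{0,1\}^\Lambda$ is $L=L_0+L_b$, where
$$L_0f(\eta)=\frac12\sum_{x=-N}^{N-1}[f(\eta^{(x,x+1)})-f(\eta)],\qquad L_bf(\eta)=\frac j{2N}\sum_\pm\sum_{x\in I_\pm}D_\pm\eta(x)[f(\eta^{(x)})-f(\eta)],$$
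$$D_+\eta(x)=(1-\eta(x))\prod_{y>x}\eta(y),\qquad D_-\eta(x)=\eta(x)\prod_{y<x}(1-\eta(y)).$$
Here $\eta^{(x,x+1)}$ exchanges two sites and $\eta^{(x)}$ flips one. The dynamics is invariant under the symmetry $\eta(x)\mapsto1-\eta(-x)$. As in [9], $S_t=e^{tL}$ and $\|\nu\|=\sum_\eta|\nu(\eta)|$. The spectral gap $\gamma_N$ is the smallest real part of a non-zero eigenvalue of $-L$.

The hydrodynamic equation [5] is
$$\partial_t\rho=\tfrac12\partial_r^2\rho,\qquad \partial_r\rho(1)=j(1-\rho(1)^K),\qquad\partial_r\rho(-1)=j\big(1-(1-\rho(-1))^K\big).\tag{2.1}$$
For measurable $\rho_0:[-1,1]\to[0,1]$, let $\rho_t$ be the unique solution of its integral (Duhamel) form [5, Theorem 1]. The stationary solution is $\rho^{\rm st}(r)=\frac12+Jr$, where $J=\alpha-\frac12$ and $\alpha\in(\frac12,1)$ solves $\alpha-\frac12=j(1-\alpha^K)$. Set
$$\kappa=jK\alpha^{K-1},\qquad\lambda=\theta^2/2,\qquad\text{where }\theta\in(0,\pi/2),\quad\theta\tan\theta=\kappa.$$

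**Theorem 2.1.** *There are $C,\delta>0$ such that, for all large $N$,*
$$|N^2\gamma_N-\lambda|\le N^{-\delta},$$
*and, for all initial measures $\mu_N$ and all $t\ge0$,*
$$\|\mu_NS_t-\mu_N^{\rm st}\|\le C\sqrt N\,e^{-(\lambda-N^{-\delta})N^{-2}t}.$$

Let $\phi_0,\phi_1,\dots$ be the orthonormal eigenfunctions of $-\frac12\partial_r^2$ on $[-1,1]$ with boundary conditions $\phi'(\pm1)=\mp\kappa\phi(\pm1)$. Their eigenvalues are $\lambda=\lambda_0<\lambda_1<\cdots$, and we take $\phi_0$ to be a positive multiple of $\cos\theta r$. Define
$$Q(H,G)=\int_{-1}^1\rho^{\rm st}(1-\rho^{\rm st})H'G'\,dr+\frac J2\sum_\pm H(\pm1)G(\pm1),\qquad\mathcal C_{mn}=\frac{Q(\phi_m,\phi_n)}{\lambda_m+\lambda_n},$$
$$\Theta^2=\sup_h\frac{h_0^2}{\sum_{m,n}\mathcal C_{mn}h_mh_n},\qquad A(\rho_0)=\lim_{t\to\infty}e^{\lambda t}\int_{-1}^1(\rho_t-\rho^{\rm st})\phi_0\,dr.$$
The supremum is over non-zero, finitely supported sequences. We shall see that $0<\Theta<\infty$, that $A(\rho_0)$ exists, and that $|A(\rho_0)|\le A(1)$ with $A(1)>0$. Write $\eta^N\to\rho_0$ if $N^{-1}\sum_x\eta^N(x)\delta_{x/N}$ converges weakly to $\rho_0(r)dr$.

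**Theorem 2.2.** *Let $s\in\mathbb R$ and $t_N(s)=\frac{\log N}{2\lambda}+s$. If $\eta^N\to\rho_0$, then*
$$\lim_{N\to\infty}\|\delta_{\eta^N}S_{N^2t_N(s)}-\mu_N^{\rm st}\|=2\,\mathrm{erf}\Big(\frac{\Theta|A(\rho_0)|e^{-\lambda s}}{\sqrt8}\Big).$$
*Moreover,*
$$\lim_{N\to\infty}\sup_{\mu_N}\|\mu_NS_{N^2t_N(s)}-\mu_N^{\rm st}\|=2\,\mathrm{erf}\Big(\frac{\Theta A(1)e^{-\lambda s}}{\sqrt8}\Big).$$

Thus neither $\lambda$ nor the order $\sqrt N$ in Theorem 2.1 can be improved. We make no claim about the best value of $\delta$.

## 3. The coupled process

**Notation.** From now on time is measured in units of $N^2$. We write $\mathcal L=N^2L$, $\mathcal L_b=N^2L_b$, $P_t=e^{t\mathcal L}$ and $P_t^0=e^{tN^2L_0}$. Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. Set
$$\ell_t=1+N\sqrt{t\wedge1},\qquad u=N^{-1/2},\qquad T_N=\log^2N.$$
Let $p_t(x,y)$ be the transition probability of one stirring particle. The following standard bounds come from the method of images: $p_t(x,y)\le C/\ell_t$; $|p_t(x+1,y)-p_t(x,y)|\le C/\ell_t^2$; and the sum of this last difference over $x$, or over $y$, is at most $C/\ell_t$.

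Let $\nabla_xf(\eta)$ be the value of $f$ with $\eta(x)$ set to $1$, minus its value with $\eta(x)$ set to $0$. With $\omega_x(f)=\|\nabla_xf\|_\infty$, define
$$[f]_\infty=\max_x\omega_x(f),\qquad[f]_1=\sum_x\omega_x(f),\qquad[f]_*^2=\sum_x\max_\eta|f(\eta^{(x,x+1)})-f(\eta)|^2,$$
and $\langle f\rangle=N[f]_*+\sqrt N[f]_\infty$. The seminorm $[f]_1$ is that of [17]. Note that $\Gamma(f):=\mathcal Lf^2-2f\mathcal Lf\le C\langle f\rangle^2$.

**Definition (graphical construction).** Each bond carries Poisson stirring marks of intensity $N^2/2$. Birth marks and death marks each have intensity $jN/2$. A birth mark fills the last hole in $I_+$, if any. A death mark removes the first particle in $I_-$, if any.

Using common marks preserves order and never increases the Hamming distance. In particular, if $\eta(x)=0$, the evolutions from $\eta$ and $\eta+\mathbf 1_x$ differ at a single site $z_t$ until they coincide, after which $z_t=\varnothing$. This is the discrepancy of [9]. It follows the stirring marks. At a birth or death mark it can move or die only if it is in $I$, and if it survives it stays in $I$. With $\nabla_\varnothing=0$,
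$$\nabla_xP_tf(\eta)=E_{x,\eta}[\nabla_{z_t}f(\eta_t)].\tag{3.1}$$
Let $V(t)=\max_{x,\eta}P_{x,\eta}[z_t\ne\varnothing]$ and $q_t(x,y)=\max_\eta P_{x,\eta}[z_t=y]$.

**Lemma 3.1.** *We have $q_t(x,y)\le C/\ell_t$, and*
$$[P_tf]_\infty\le V(t)[f]_\infty,\qquad[P_tf]_\infty\le C\ell_t^{-1}[f]_1.$$
*For $t\le1$ we also have $[P_tf]_1\le C[f]_1$.*

*Proof.* Let $\bar q_t=\max_{x,y}q_t(x,y)$, which is non-increasing in $t$. Decompose according to the first birth or death mark at which $z\in I$:
$$q_t(x,y)\le p_t(x,y)+jN\int_0^t\sum_{w\in I}p_s(x,w)\,\bar q_{t-s}\,ds.$$
For $t\le1$ we have $N\int_0^t\ell_s^{-1}\ell_{t-s}^{-1}ds\le C\sqrt t/\ell_t$. Hence $\sup_{t\le t_0}\ell_t\bar q_t\le C$ for a small constant $t_0$, and monotonicity extends the bound to all $t$. Summing the displayed inequality over $x$ gives $\sum_xq_t(x,y)\le C$ for $t\le1$. Now apply (3.1). ∎

**Lemma 3.2.** *Let $\xi(x)=\xi(y)=0$. The evolutions from $\xi+\mathbf 1_x$ and $\xi+\mathbf 1_y$ can be coupled so that they always differ at no more than two sites and, for $t\le 1$,*
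$$P[\text{they differ at time }t]\le C\sqrt{|x-y|/(Nt)}.\tag{3.2}$$
*Moreover, for all $t\geq 0$,*
$$\langle P_tf\rangle\le CN^{3/2}\ell_t^{-1}[f]_\infty,\qquad\langle P_tf\rangle\le CN\ell_t^{-3/2}[f]_1.\tag{3.3}$$

*Proof.* Let $\zeta$ be the first birth or death mark at which one of the two discrepancies is in $I$. Use common marks, except that before $\zeta$ the copies use independent marks on a bond joining the two discrepancies. Before $\zeta$ the discrepancies are then independent walks, and the copies coincide as soon as these walks meet.

By the Karlin–McGregor formula [15], the probability that two such walks have not met by time $t$ and one of them is at $w$ equals
$$k_t(w)=\sum_{w'}|p_t(x,w)p_t(y,w')-p_t(x,w')p_t(y,w)|.$$
Therefore
$$k_t(w)\le|p_t(x,w)-p_t(y,w)|+C|x-y|\ell_t^{-1}p_t(x,w).$$
It follows that $\sum_wk_t(w)\le C|x-y|/\ell_t$ and
$$k_t(w)\le C\min(\ell_t^{-1},|x-y|\ell_t^{-2})\le C|x-y|^{1/2}\ell_t^{-3/2}.$$
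The density of $\zeta$ is at most $jN\sum_{w\in I}k_s(w)$. This proves (3.2).

Take now $y=x+1$ and write $k_t(x;w)$. For $t\le1$,
$$|P_tf(\eta^{(x,x+1)})-P_tf(\eta)|\le\sum_wk_t(x;w)\omega_w(f)+CN\int_0^t\sum_{w\in I}k_s(x;w)[P_{t-s}f]_\infty\,ds.$$
Both $\sum_wk_t(x;w)$ and $\sum_xk_t(x;w)$ are at most $C/\ell_t$. Hence also $\sum_xk_t(x;w)^2\le C\ell_t^{-3}$. Take the $\ell^2$ norm in $x$ and use Lemma 3.1 together with
$$N\int_0^t\ell_s^{-3/2}ds\le CN^{-1/2},\qquad N\int_0^t\ell_s^{-3/2}\ell_{t-s}^{-1}ds\le C\ell_t^{-3/2}.$$
This gives (3.3) for $t\le1$. For $t>1$, apply the first bound at time $1/2$ to $P_{t-1/2}f$. ∎

Let $[f]_\infty\le1$ and $t\le T_N$. The martingale $s\mapsto P_{t-s}f(\eta_s)$ has jumps at most $2$. By (3.3), its predictable variation is at most $CN\log^2N$. Freedman's inequality [10] bounds the probability of a deviation $x$ by $2\exp\{-x^2/(2v+2bx)\}$ for a martingale with jumps at most $b$ and predictable variation at most $v$. Thus, for every $\eta$,
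$$P_\eta\big[|f(\eta_t)-P_tf(\eta)|>N^{3/5}\big]\le e^{-N^{1/10}}.\tag{3.4}$$

## 4. Local equilibrium

Write $\eta_A=\prod_{y\in A}\eta(y)$ and $\bar\eta(x)=\sum_yp_u(x,y)\eta(y)$. The norm $|f|_\circ=\|f\|_\infty+[f]_1$ is submultiplicative. The proof of the next lemma compares stirring with independent walks, as in [17, Chapter VIII] and [6].

**Lemma 4.1.** *If $A\subset\Lambda\cap[x-K,x+K]$, then $|P_u\eta_A-\bar\eta(x)^{|A|}|_\circ\le CN^{-1/5}$.*

*Proof.* Let $A_s$ be the stirring evolution of the set $A$. By duality, $f_s:=P^0_s\eta_A=E[\eta_{A_s}]$. Hence $|\nabla_yf_s|_\circ\le CP[y\in A_s]\le C/\ell_s$, and so $|\mathcal L_bf_s|_\circ\le CN/\ell_s$. Since $P_u-P_u^0=\int_0^uP_{u-s}\mathcal L_bP_s^0\,ds$, Lemma 3.1 gives
$$|P_u\eta_A-P_u^0\eta_A|_\circ\le C\sqrt u.$$

Next put $r_s=p_s\eta$. Differentiating $E\prod_{y\in A_{t-s}}r_s(y)$ in $s$ gives, for any $A$ and $t$,
$$\prod_{y\in A}r_t(y)-P_t^0\eta_A=\frac{N^2}2\int_0^tE\sum_{y:\{y,y+1\}\subset A_{t-s}}(r_s(y+1)-r_s(y))^2\prod_{w\in A_{t-s}\setminus\{y,y+1\}}r_s(w)\,ds.$$
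The right side is non-negative. For two-point sets this says, by duality, that
$$P[y,y+1\in A_s]\le P[y\in A_s]P[y+1\in A_s].$$
The expected number of adjacent pairs in $A_s$ is therefore at most $C/\ell_s$. Each summand above has $|\cdot|_\circ$-norm at most $C/\ell_s^2$. At $t=u$, the norm of the right side is thus at most
$$CN^2\int_0^u\ell_s^{-2}\ell_{u-s}^{-1}ds\le C\ell_u^{-1}\log N.$$
Finally, $|\bar\eta(y)-\bar\eta(x)|_\circ\le C/\ell_u$ for $y\in A$, and $\ell_u\ge N^{3/4}$. ∎

Let $m_t(x)=E_\eta[\eta_t(x)]$. With $\Delta$ the reflecting discrete Laplacian,
$$\partial_tm_t=\tfrac{N^2}2\Delta m_t+\tfrac{jN}2\big(\mathbf 1_{I_+}E[D_+\eta_t]-\mathbf 1_{I_-}E[D_-\eta_t]\big).\tag{4.1}$$

**Lemma 4.2.** *There are $c,C>0$ and $\delta\in(0,1/10)$ such that, with $\varepsilon_t=C(e^{-ct}+N^{-\delta})$, for all $\eta,x,t$,*
$$|m_t(x)-\rho^{\rm st}(x/N)|\le\varepsilon_t,\qquad P_\eta\big[|\bar\eta_t(x)-\rho^{\rm st}(x/N)|>\varepsilon_t\big]\le e^{-N^{1/10}}.$$
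*If $\eta^N\to\rho_0$, then $\max_x|m_t(x)-\rho_t(x/N)|\to0$ for each fixed $t>0$.*

*Proof.* For the first two assertions we may assume $t\le T_N$, since otherwise we can condition on $\eta_{t-T_N}$. We have $[\bar\eta(x)]_\infty\le CN^{-3/4}$. So (3.4) and Lemma 4.1, applied to $A$ and to $\{x\}$, give
$$E[(\eta_t)_A]=m_t(x)^{|A|}+O(N^{-3/20}),\qquad u\le t\le T_N.\tag{4.2}$$
Put $\tilde m=m_t-\rho^{\rm st}(\cdot/N)$. By (4.1) and (4.2),
$$\begin{aligned}\frac d{dt}\frac1N\sum_x\tilde m(x)^2={}&-N\sum_x(\tilde m(x+1)-\tilde m(x))^2-j\tilde m(N)\big[(\alpha+\tilde m(N))^K-\alpha^K\big]\\&-j\tilde m(-N)\big[\alpha^K-(\alpha-\tilde m(-N))^K\big]+O(N^{-3/20}).\end{aligned}$$
The two boundary terms are at most $-j\alpha^{K-1}\tilde m(\pm N)^2$. The Poincaré inequality then yields
$$N^{-1}\sum_x\tilde m_t(x)^2\le C(e^{-ct}+N^{-3/20}).$$
For $s\le1$, Duhamel's formula gives
$$|\tilde m_{t+s}(x)|\le Cs^{-1/4}\Big(N^{-1}\sum_y\tilde m_t(y)^2\Big)^{1/2}+C\sqrt s.$$
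Taking $s$ of order $e^{-ct/2}+N^{-3/40}$ proves the first bound. The second follows from the first and (3.4).

For the last assertion, insert (4.2) in the Duhamel form of (4.1). By the local limit theorem, the result is the integral form of (2.1) up to vanishing errors. Gronwall's inequality with kernel $(t-s)^{-1/2}$ concludes the proof. ∎

## 5. Extinction time of a discrepancy

Let $F_n(\eta)=\sum_x\phi_n(x/N)\eta(x)$ and $W_n=\mathcal LF_n+\lambda_nF_n$. Constants may now depend on $n$. Taylor expansion and the boundary conditions on $\phi_n$ give
$$W_n=\tfrac N2\big(\phi_n(1)b_++\phi_n(-1)b_-\big)+R_n,\qquad|R_n|_\circ\le C,$$
where
$$b_+=\kappa\eta(N)+j(1-\eta_{I_+}),\qquad b_-=\kappa\eta(-N)-j(1-(1-\eta)_{I_-}).$$
In particular $|W_n|_\circ\le CN$.

By Lemma 4.1, $P_ub_\pm$ equals $\beta_\pm(\bar\eta(\pm N))$ up to an error of norm $O(N^{-1/5})$, where
$$\beta_+(\rho)=\kappa\rho+j(1-\rho^K),\qquad\beta_-(\rho)=\kappa\rho-j(1-(1-\rho)^K).$$
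The definition of $\kappa$ makes $\beta_\pm'(\rho^{\rm st}(\pm1))=0$. Replace the argument of $\beta_\pm$ by its projection on the interval of radius $\varepsilon$ around $\rho^{\rm st}(\pm1)$. The resulting function is $C\varepsilon$-Lipschitz. Hence, for $\varepsilon\ge N^{-1/5}$, there is a function $g$ with $|g|_\circ\le C$ such that
$$[g]_1\le C\varepsilon,\qquad P_uW_n=Ng\quad\text{on }\ \mathcal T_\varepsilon=\{\eta:|\bar\eta(\pm N)-\rho^{\rm st}(\pm1)|\le\varepsilon\}.\tag{5.1}$$

**Proposition 5.1.** *Let $v(t)=P_{x,\eta}[z_t\ne\varnothing]$ and $\psi_n(t)=\nabla_xP_tF_n(\eta)$. Uniformly in $x$ and $\eta$,*
$$|\psi_n'(t)+\lambda_n\psi_n(t)|\le C\varepsilon_tv(t)\quad(t\ge1),\qquad|\log v(t)+\lambda t|\le C(1+tN^{-\delta})\quad(t\ge0).\tag{5.2}$$

*Proof.* By Lemma 3.1, the probability of dying within a time $s\le1$ is at most $C\sqrt s$. The Markov property therefore gives $v(t+1)\ge cv(t)$.

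We have
$$\psi_n'+\lambda_n\psi_n=\nabla_xP_tW_n(\eta)=E[\nabla_{z_{t-u}}P_uW_n(\eta_{t-u})].$$
Use (5.1) with $\varepsilon=\varepsilon_{(t\wedge T_N)-u}\le C\varepsilon_t$. Condition at time $(t-T_N)^+$ and apply Lemma 4.2 to both copies. Replacing $P_uW_n$ by $Ng$ then costs at most
$$CNe^{-N^{1/10}}v((t-T_N)^+)\le NC^{T_N}e^{-N^{1/10}}v(t)\le N^{-1}v(t).$$
By the Markov property at $t-1$ and Lemma 3.1, what remains is at most
$$N[g]_1\max_yP[z_{t-u}=y]\le C\varepsilon\, v(t-1)\le C\varepsilon_tv(t).$$
This is the first bound.

By (3.1) and $\min\phi_0>0$, the ratio $\psi_0/v$ is bounded above and below. So $|(\log\psi_0)'+\lambda|\le C\varepsilon_t$ for $t\ge1$, and integration gives the second bound. ∎

Consider $P_t$ on functions modulo constants, with the norm $[\cdot]_\infty$. Its operator norm is $V(t)$: Lemma 3.1 gives the upper bound, and $f=\sum_x\eta(x)$ attains it. The spectral radius formula gives $N^2\gamma_N=-\lim_{t\to\infty}t^{-1}\log V(t)$. After decreasing $\delta$, (5.2) proves the first assertion of Theorem 2.1.

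**Corollary 5.2.** *The limit $A(\rho_0)$ exists, $|A(\rho_0)|\le A(1)$, and $A(1)>0$. Let $\eta^N\to\rho_0$, and let $t=t(N)\to\infty$ with $t\le T_N$. Then*
$$a_n(t):=N^{-1}\big(P_tF_n(\eta^N)-\mu_N^{\rm st}[F_n]\big)$$
*satisfies $e^{\lambda t}a_n(t)\to A(\rho_0)\mathbf 1_{n=0}$.*

*Proof.* Join $\eta^N$ by single flips to a configuration drawn from $\mu_N^{\rm st}$. This writes $Na_n$ as an average of signed sums of at most $2N+1$ functions $\psi_n$. Hence
$$|a_n'+\lambda_na_n|\le C\varepsilon_te^{-\lambda t},\qquad1\le t\le T_N.$$
For $n\ge1$ the claim follows because $\lambda_n>\lambda$. For $n=0$ and $1\le T\le t\le T_N$ we get
$$|e^{\lambda t}a_0(t)-e^{\lambda T}a_0(T)|\le C(e^{-cT}+T_NN^{-\delta}).$$
For fixed $T$, Lemma 4.2 gives $a_0(T)\to\int(\rho_T-\rho^{\rm st})\phi_0$. Every $\rho_0$ is a limit of configurations, so this proves both the existence of $A$ and the convergence.

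Order preservation gives $A(0)\le A(\rho_0)\le A(1)$, and symmetry gives $A(0)=-A(1)$. The values of $P_TF_0$ at the full and the empty configuration differ by a sum of $2N+1$ terms $\psi_0(T)\ge ce^{-\lambda T}$. Thus $A(1)-A(0)>0$. ∎

## 6. The auxiliary tilted process

**Proposition 6.1.** *For each $\epsilon\in(0,1]$ there is $C_\epsilon$ such that $[P_\epsilon f]_\infty\le C_\epsilon N^{-1/2}\|f\|_\infty$.*

Fix $f$ with $\|f\|_\infty\le1$ and write $f_t=P_tf$. In this section constants may depend on $\epsilon$. The argument needs both holes and particles near the discrepancy, so we first restrict the configurations.

**Good configurations.** There is $c_0>0$ such that $2c_0\le m_t(x)\le1-2c_0$ for all $\eta$, $x$ and $t\ge\epsilon/2$. Indeed, the source term in (4.1) is at least $\frac{jN}2(\mathbf 1_{\{N\}}-\mathbf 1_Im_t)$. The Feynman–Kac formula then gives
$$m_t(x)\ge\tfrac j2E_x[Ue^{-jU'/2}],$$
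where $U/N$ and $U'/N$ are the times spent by a stirring particle at $N$ and in $I$ during $[0,\epsilon/2]$. We have $EU\ge c$ and $E[UU']\le E[U'^2]\le C$. Jensen's inequality for the measure weighted by $U$ gives the lower bound. The upper bound follows by symmetry.

Let $\mathcal G$ be the set of configurations whose density lies in $[c_0,1-c_0]$ on every interval of at least $N^{3/4}$ sites. By (3.4) and the Markov property, $P_\eta[\eta_t\notin\mathcal G]\le CN^2e^{-N^{1/10}}$ for $t\ge\epsilon/2$. With $a=1/20$ and Hamming distance, define
$$\Phi(\eta)=\int_0^\infty e^{-s}E_\eta\big[e^{\min(\mathrm{dist}(\eta_s,\mathcal G),\,2N^a)}\big]ds,\qquad\mathcal G_t=\{\log\Phi\le(1-t)N^a\},\quad0\le t\le\tfrac12.$$
Then $\log\Phi$ is $1$-Lipschitz, $P_s\Phi\le e^s\Phi$, and $P_{\epsilon/2}\Phi\le2$. The total rate of marks is $O(N^3)$, so also $\Phi(\eta)\ge cN^{-3}e^{\min(\mathrm{dist}(\eta,\mathcal G),2N^a)}$. These facts and Markov's inequality show that any $\eta$ within distance $2$ of $\mathcal G_t$ has two properties.

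- **(G1)** Its density lies in $[c_0/2,1-c_0/2]$ on every interval of at least $N^{3/4}$ sites.
- **(G2)** If $N^{-a/2}\le s\le t$, then with probability at least $1-N^{-10}$ all configurations within distance $2$ of $\eta_s$ belong to $\mathcal G_{t-s}$.

Set $G(t,x)=\max_{\eta\in\mathcal G_t}|\nabla_xf_t(\eta)|$.

**Lemma 6.2.** *There are $c_1\in(0,1)$ and $\tau_0>0$ with the following property. Let $(\log N)^{-3}\le\tau\le\tau_0$ and $M\ge\tau^{-7}N^{-1/2}$. If $G\le M$ on $[t_1,\epsilon/2]\times\Lambda$, then $G\le(1-c_1/4)M$ on $[t_1+3\tau,\epsilon/2]\times\Lambda$.*

*Proof.* The constants below do not depend on $\tau$, and $\tau_0$ is chosen last. Let $t\ge t_1+\tau$, and let $x,y$ be holes of a configuration $\xi$ within distance $1$ of $\mathcal G_t$. Running the coupling of Lemma 3.2 for a time $\tau$ and using (G2), we obtain
$$|\nabla_xf_t(\xi)-\nabla_yf_t(\xi)|\le CM\sqrt{|x-y|/(N\tau)}+2N^{-10}.\tag{6.1}$$
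In the first two steps $t\ge t_1+2\tau$, and $\xi$ is a configuration of $\mathcal G_t$ with the value at $x$ set to $0$.

*Step 1: near a reservoir.* We claim that, for a suitable $c_1$,
$$G(t,x)\le(1-c_1)M\qquad\text{if }|x|>N(1-\tau^2).\tag{6.2}$$
By symmetry take $x>0$. Let $s\in[\tau^4,2\tau^4]$. By (G1) and (4.1),
$$P[\xi_s(N)=0]\ge1-p_s\xi(N)-C\sqrt s\ge c.$$
Applying the generator to $(z-x)^2$ gives $E[(z_s-x)^2;z_s\ne\varnothing]\le CN^2s$. Hence $E[N-z_s;z_s\ne\varnothing]\le CN\tau^2$.

Use (3.1) at time $s$. On $\{\xi_s(N)=0\}$, replace $z_s$ by $N$ by means of (6.1). On the complement, use (G2) and the bound $M$. This gives
$$|\nabla_xf_t(\xi)|\le(1-c+C\sqrt\tau)M+E\big[(1-\xi_s(N))|\nabla_Nf_{t-s}(\xi_s)|\big].$$
The martingale $f_{t-s}(\xi_s)$ has variance at most $1$. Its jumps due to births at $N$ therefore satisfy
$$\frac{jN}2\int_0^tE\big[(1-\xi_s(N))|\nabla_Nf_{t-s}(\xi_s)|^2\big]ds\le1.$$
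By Cauchy–Schwarz, the average over $s\in[\tau^4,2\tau^4]$ of the last term in the preceding bound is at most $C\tau^{-2}N^{-1/2}\le C\tau^5M$. This proves (6.2).

*Step 2: tilting in the bulk.* Let $|x|\le N(1-\tau^2)$ and $\sigma=\tau^5$. Let $\mathcal U$ be the set of holes of $\xi$ within distance $N\tau^7$ of $x$. By (G1), $|\mathcal U|\ge cN\tau^7$. Construct the discrepancies $z^y$, $y\in\mathcal U$, with the same marks, each relative to $\xi_s$. Let $T^y$ be the entrance time of $z^y$ in $I$. The exponential bound for random walks gives $P[T^y\le\sigma]\le Ce^{-c/\tau}$.

Put $b=b_0/\sqrt\sigma$, with $b_0$ a small constant. Define $P^y$ by changing two intensities up to time $\sigma\wedge T^y$. The intensity of the bond joining $z^y$ to $z^y\pm1$ is multiplied by $1\pm b/N$ whenever $\xi_s(z^y\pm1)=1$. Let $Z^y$ be the density of $P^y$, given by the exponential martingale. It has three properties.

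1. The altered marks exchange two particles of the evolution started from $\xi+\mathbf 1_y$. That evolution therefore has the same law under $P^y$ as under $P$.
2. $E[(Z^y)^2]\le e^{b^2\sigma}=e^{b_0^2}$.
3. A jump of $Z^y$ exchanges the hole $z^y$ with a particle. Before entering $I$, different $z^y$ are different holes. Hence $Z^y$ and $Z^{y'}$ have no common jumps, and they are uncorrelated for $y\ne y'$.

Let $\bar Z$ be the average of the $Z^y$. Property 1 gives the identity
$$\frac1{|\mathcal U|}\sum_y\nabla_yf_t(\xi)=\frac1{|\mathcal U|}\sum_yE^y[\nabla_{z^y_\sigma}f_{t-\sigma}(\xi_\sigma)]+E[(\bar Z-1)f_{t-\sigma}(\xi_\sigma)].$$
By properties 2 and 3, the last term is at most $C|\mathcal U|^{-1/2}\le C\tau^{7/2}M$. By (6.1), the left side differs from $\nabla_xf_t(\xi)$ by at most $C\tau^3M$. By property 2, an event of $P$-probability $p$ has $P^y$-probability at most $C\sqrt p$. Using this for (G2) and for $\{T^y\le\sigma\}$, we find
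$$|\nabla_xf_t(\xi)|\le\max_{y\in\mathcal U}E^y[G(t-\sigma,z_\sigma^y);T^y>\sigma]+C\tau^3M.\tag{6.3}$$

*Step 3: the drift.* Let
$$X=\int_0^{\sigma\wedge T^y}\big(\xi_s(z_s^y+1)+\xi_s(z_s^y-1)\big)ds.$$
Then $E^y[z^y_{\sigma\wedge T^y}]=y+\frac{Nb}2E^y[X]$. We first bound $E[X]$ from below.

Follow by stirring a particle of $\xi$ that starts within distance $c'N\sqrt\sigma$ of $y$. Let $D_s$ be its distance from $z^y_s$, and let $T'$ be the first time either enters $I$. Up to $T'$, $D$ is a symmetric walk reflected at $1$, with rate $N^2$ in each allowed direction. Hence
$$N^2E\int_0^{\sigma\wedge T'}\mathbf 1_{D_s=1}\,ds=E[D_{\sigma\wedge T'}]-D_0\ge cN\sqrt\sigma.$$
The inequality holds for small $c'$, by the central limit theorem and $P[T'\le\sigma]\le Ce^{-c/\tau}$. By (G1) there are at least $cN\sqrt\sigma$ such particles, so $E[X]\ge c\sigma$.

Since $X\le2\sigma$, property 2 gives $|E^y[X]-E[X]|\le Cb_0\sigma$. Fix $b_0$ small enough that $E^y[X]\ge c\sigma/2$. For the function $B(y)=1+\frac{c_1}8(1-y/N)$ we conclude that
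$$E^y[B(z^y_{\sigma\wedge T^y})]\le B(y)-2\nu,\qquad\nu=c_2\sqrt\sigma=c_2\tau^{5/2},\tag{6.4}$$
with a constant $c_2>0$.

*Step 4: induction.* We claim that, as long as $k\nu\le c_1$,
$$G(t,x)\le M(B(x)-k\nu)\qquad\text{for all $x$ and }t\ge t_1+2\tau+k\sigma.$$
This holds for $k=0$. Near the reservoirs it follows from (6.2). In the bulk, (6.3) and (6.4) take us from $k$ to $k+1$, because $B(y)\le B(x)+\tau^7$ and $C\tau^3+\tau^7\le\nu$.

Take $k=\lceil c_1/(2\nu)\rceil$. Then $k\sigma\le\tau$ and $B-k\nu\le1-c_1/4$. ∎

*Proof of Proposition 6.1.* We may assume $\tau_0\le\epsilon/10$. Set
$$\tau_i=\tau_0i^{-2},\qquad M_i=M_0N^{-1/2}(1-c_1/4)^{-i}.$$
Choose the constant $M_0$ so that $M_i\ge\tau_i^{-7}N^{-1/2}$ for all $i\ge1$. The bound $G\le M_i$ is trivial for some $i=O(\log N)$. Apply Lemma 6.2 successively from that index down to $i=1$. Since $3\sum_i\tau_i\le\epsilon/2$, we obtain $G(\epsilon/2,\cdot)\le M_0N^{-1/2}$.

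From any initial configuration, $\eta_{\epsilon/2}\in\mathcal G_{\epsilon/2}$ with probability at least $1-N^{-10}$, because $P_{\epsilon/2}\Phi\le2$. Formula (3.1) at time $\epsilon/2$ completes the proof. ∎

*End of the proof of Theorem 2.1.* For $\|f\|_\infty\le1$ and $t\ge1$,
$$|\mu_N[P_tf]-\mu_N^{\rm st}[f]|\le(2N+1)V(t-1)[P_1f]_\infty\le C\sqrt N\,V(t-1).$$
Apply (5.2). For $t<1$ the bound is trivial. ∎

## 7. Fluctuations

**Lemma 7.1.** *For $H:\Lambda\to\mathbb R$, let $F_H=\sum_xH(x)\eta(x)$ and $|H|^2=\sum_xH(x)^2$. Then $\mathrm{Var}_\eta F_H(\eta_t)\le C|H|^2$ for all $\eta$ and $t$. The same bound holds under $\mu_N^{\rm st}$.*

*Proof.* The variance is at most $C\int_0^\infty\langle P_sF_H\rangle^2ds$. For $s\le1$, write
$$P_sF_H=F_{p_sH}+\int_0^sP_{s-r}\mathcal L_bF_{p_rH}\,dr.$$
We have $\|p_rH\|_\infty\le C\ell_r^{-1/2}|H|$. Together with the energy identity for $p_s$, this gives $\int_0^1\langle F_{p_sH}\rangle^2ds\le C|H|^2$. It also gives $[\mathcal L_bF_{p_rH}]_1\le CN\ell_r^{-1/2}|H|$. By (3.3), the seminorm $\langle\cdot\rangle$ of the integral term is then at most
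$$C|H|\int_0^s(s-r)^{-3/4}r^{-1/4}dr\le C|H|.$$
In particular $[P_{1/2}F_H]_\infty\le CN^{-1/2}|H|$. For $s\ge1$, (3.3) therefore gives $\langle P_sF_H\rangle\le CV(s-1)|H|$, which is square integrable by (5.2). Letting $t\to\infty$ covers the stationary case. ∎

**Proposition 7.2.** *Let $c\log N\le t=t(N)\le T_N$. For any initial configurations, the finite-dimensional distributions of*
$$N^{-1/2}\big(F_n(\eta_t)-EF_n(\eta_t)\big),\qquad n\ge0,$$
*converge to those of a centred Gaussian sequence with covariance $\mathcal C$. The same holds under $\mu_N^{\rm st}$.*

*Proof.* Fix $T>0$, and let $\mathcal M_n$ be the Dynkin martingale of $F_n$. Then
$$F_n(\eta_t)=e^{-\lambda_nT}F_n(\eta_{t-T})+\int_{t-T}^te^{-\lambda_n(t-s)}W_n(\eta_s)\,ds+\int_{t-T}^te^{-\lambda_n(t-s)}d\mathcal M_n(s).\tag{7.1}$$
By Lemma 7.1, the first term has variance at most $CNe^{-2\lambda T}$.

For the other terms we use the following estimate. Let $w$ be a deterministic weight with $|w|\le1$, supported in $[t-T,t]$, and let $0<b\le t$. Let $(\mathcal F_s)$ be the natural filtration. Writing each summand as a martingale increment and using (3.3),
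$$\begin{aligned}&E\Big[\Big(\int w(s)\big\{f(\eta_s)-E[f(\eta_s)\mid\mathcal F_{(s-b)^+}]\big\}ds\Big)^2\Big]\\&\qquad=\int_0^tE\,\Gamma\Big(\int_r^{r+b}w(s)P_{s-r}f\,ds\Big)(\eta_r)\,dr\le C(T+b)(b^{1/4}+b)^2N^{-1}[f]_1^2.\end{aligned}\tag{7.2}$$

Take first $f=W_n$ and $b=u$. Then $W_n(\eta_s)$ may be replaced in (7.1) by $P_uW_n(\eta_{s-u})$, with a mean square error $O(N^{3/4})$. By Lemma 4.2 and (5.1), this may in turn be replaced by $Ng(\eta_{s-u})$, where $[g]_1\le N^{-\delta'}$ for some $\delta'>0$. Now apply (7.2) to $f=Ng$ with $b=t$ and the weight shifted by $u$. The variance of the remaining integral is $O(N^{1-2\delta'}T_N^3)$. So the second term of (7.1) has variance $o(N)$.

The rate of predictable covariation of $N^{-1/2}\mathcal M_m$ and $N^{-1/2}\mathcal M_n$ is
$$\frac1{2N}\sum_x(\eta(x+1)-\eta(x))^2\phi_m'(\tfrac xN)\phi_n'(\tfrac xN)+\frac j2\sum_\pm\phi_m(\pm1)\phi_n(\pm1)\sum_{x\in I_\pm}D_\pm\eta(x)+O(N^{-1}).$$
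Up to the error term, this is a combination of local monomials $\eta_A$ whose coefficients have bounded absolute sum. By (7.2) with $b=u$ and Lemmas 4.1 and 4.2, each monomial located at $x$ may be replaced inside time integrals by $\rho^{\rm st}(x/N)^{|A|}$. The error tends to $0$ in $L^1$, uniformly in $x$. The rate then becomes $Q(\phi_m,\phi_n)+o(1)$.

The jumps of $N^{-1/2}\mathcal M_n$ are $O(N^{-1/2})$. By the martingale central limit theorem, the last term of (7.1), divided by $\sqrt N$, has a Gaussian limit with covariance $(1-e^{-(\lambda_m+\lambda_n)T})\mathcal C_{mn}$. Let $T\to\infty$.

The stationary case follows by taking $t=T_N$ and using Theorem 2.1. ∎

## 8. The cutoff profile

We first check that $\Theta$ is finite. Let $H_t=\sum_nh_ne^{-\lambda_nt}\phi_n$. The form $Q(H,H)$ dominates a positive multiple of the Dirichlet form $\frac12\int H'^2+\frac\kappa2\sum_\pm H(\pm1)^2$. Hence
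$$\sum_{m,n}\mathcal C_{mn}h_mh_n=\int_0^\infty Q(H_t,H_t)\,dt\ge c\sum_nh_n^2,$$
and $0<\Theta<\infty$. Let $\mathcal C^{(n)}$ be the restriction of $\mathcal C$ to the indices $0,\dots,n$. It is invertible, and $\Theta_n^2:=((\mathcal C^{(n)})^{-1})_{00}$ increases to $\Theta^2$.

*Proof of Theorem 2.2.* Let $\eta^N\to\rho_0$, and let $\nu_N^s=\delta_{\eta^N}P_{t_N(s)}$. Define
$$Y(H)=N^{-1/2}\sum_xH(x/N)\big(\eta(x)-\mu_N^{\rm st}[\eta(x)]\big),\qquad Y^{(n)}=(Y(\phi_0),\dots,Y(\phi_n)).$$
By Corollary 5.2 and Proposition 7.2, $Y^{(n)}$ has a Gaussian limit with covariance $\mathcal C^{(n)}$ under both $\nu_N^s$ and $\mu_N^{\rm st}$. The limiting means are $(A(\rho_0)e^{-\lambda s},0,\dots,0)$ and $0$. The distance between these two Gaussian laws is
$$d_n(s)=2\,\mathrm{erf}\big(\Theta_n|A(\rho_0)|e^{-\lambda s}/\sqrt8\big).$$
It increases to the claimed limit, which we call $d(s)$. Lower semicontinuity of total variation gives
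$$\liminf_N\|\nu_N^s-\mu_N^{\rm st}\|\ge d(s).$$

For the upper bound, fix $\epsilon\in(0,1]$ and let $g=P_\epsilon f$ with $\|f\|_\infty\le1$. Proposition 6.1 at time $\epsilon/2$, followed by (3.3), gives
$$[g]_\infty\le C_\epsilon N^{-1/2},\qquad[g]_*\le C_\epsilon N^{-1}.$$
Given $\eta$ and $\eta'$, put $h(y)=\sum_{x\le y}(\eta(x)-\eta'(x))$. We can equalize their particle numbers with $|h(N)|$ flips. We can then join them by exchanges that use the bond $(y,y+1)$ at most $|h(y)|+|h(N)|$ times. By Cauchy–Schwarz,
$$|g(\eta)-g(\eta')|\le C_\epsilon\Big\{N^{-1/2}|h(N)|+N^{-1}\Big(\sum_yh(y)^2\Big)^{1/2}\Big\}.\tag{8.1}$$
Observe that $N^{-1/2}h(y)$ is the difference between the values of $Y(\mathbf 1_{[-1,y/N]})$ at $\eta$ and at $\eta'$.

By Lemma 3.1 and (5.2), at time $t=t_N(s)$ we have
$$|m_t(x)-\mu_N^{\rm st}[\eta(x)]|\le CV(t-1)\le C_sN^{-1/2}.$$
Together with Lemma 7.1, this shows that under either measure
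$$E[Y(H)^2]\le C_sN^{-1}\sum_xH(x/N)^2.\tag{8.2}$$

Let $\Pi_n$ be the orthogonal projection on the span of $\phi_0,\dots,\phi_n$. The indicators $\mathbf 1_{[-1,r]}$ form a compact subset of $L^2$, so
$$e_n:=\sup_r\|(1-\Pi_n)\mathbf 1_{[-1,r]}\|_{L^2}\to0.$$
Split each indicator in (8.1) into its projection and a remainder. This gives
$$|g(\eta)-g(\eta')|\le C_\epsilon\big\{|Y^{(n)}(\eta)-Y^{(n)}(\eta')|+\mathcal R_n(\eta)+\mathcal R_n(\eta')\big\},$$
where $\mathcal R_n\ge0$ does not depend on $f$, and $C_\epsilon$ does not depend on $n$. By (8.2) and convergence of Riemann sums, $\limsup_NE[\mathcal R_n]\le C_se_n$ under either measure.

Couple $\eta\sim\nu_N^s$ and $\eta'\sim\mu_N^{\rm st}$ so that $(Y^{(n)}(\eta),Y^{(n)}(\eta'))$ converges in law to a maximal coupling of the two Gaussians. In that coupling the two vectors differ with probability $d_n(s)/2$. Since also $|g(\eta)-g(\eta')|\le2$, we get
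$$\limsup_N\|\nu_N^{s+\epsilon}-\mu_N^{\rm st}\|\le d_n(s)+C_{\epsilon,s}e_n.$$
Let $n\to\infty$, replace $s$ by $s-\epsilon$, and let $\epsilon\to0$. As $d$ is continuous, the first assertion follows.

By convexity, the supremum over $\mu_N$ is attained at a point mass. Every sequence of configurations has a subsequence converging to some $\rho_0$. We have $|A(\rho_0)|\le A(1)$, with equality for the full configuration. This proves the second assertion. ∎
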